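\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\use}{\mathrm{use}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\ro}{\mathrm{r}}

\title{An almost optimal EPTAS for machine scheduling\\ with bag-constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In machine scheduling with bag-constraints the jobs are partitioned into bags, no machine may receive two jobs of one bag, and the makespan is to be minimized. For identical machines Das and Wiese gave a PTAS. Grage, Jansen and Klein gave an EPTAS whose running time bound is triply exponential in $1/\eps$.

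We give a deterministic EPTAS with running time $2^{(1/\eps)^{1+o(1)}}+|I|^{O(1)}$. Under the Satisfiability Hypothesis the exponent $1+o(1)$ cannot be replaced by a constant below $1$, even without bags. We cut every machine into pieces that can be exchanged without creating conflicts. This leads to an integer program in which, apart from the job counts, only $(1/\eps)^{1+o(1)}$ constraints have to hold exactly. We solve it approximately by dynamic programming and restore the exact constraints by changing few variables.
\end{abstract}

\section{Introduction}

In \emph{makespan minimization} we are given $n$ jobs with sizes $p_j$ and $m$ identical machines. The jobs have to be assigned to the machines so that the largest load is as small as possible. The problem is strongly NP-hard. A polynomial-time approximation scheme (PTAS) computes, for every fixed $\eps>0$, a schedule of makespan at most $(1+\eps)\OPT$ in polynomial time. It is called efficient (EPTAS) if its running time on an instance $I$ is at most $f(1/\eps)\cdot|I|^{O(1)}$.

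The first PTAS is due to Hochbaum and Shmoys \cite{HS}, and the function $f$ has been improved many times since. Jansen, Klein and Verschae \cite{JKV} reached $2^{O((1/\eps)\log^4(1/\eps))}$. After further progress, including \cite{BDJR}, the best bound is now $2^{O((1/\eps)\log(1/\eps))}$, by Jansen \cite{J26}. In the other direction, Chen, Jansen and Zhang \cite{CJZ} excluded the running time $2^{O((1/\eps)^{1-\alpha})}+|I|^{O(1)}$ for every $\alpha>0$. Their theorem assumes the Exponential Time Hypothesis, of which refutations were announced in 2026 (see \cite{SH}). Jansen \cite{J26} shows that the same lower bound follows from the weaker \emph{Satisfiability Hypothesis}. This hypothesis says that for no $\alpha>0$ can 3-SAT formulas of size $S$ be decided in time $2^{O(S^{1-\alpha})}$.

\subsection{Machine scheduling with bag-constraints}

Suppose now that the jobs are partitioned into \emph{bags} and that a machine may hold at most one job of each bag. Two jobs of one bag on the same machine form a \emph{conflict}. Such constraints arise, for instance, when the replicas of a task must not fail together. If all bags are singletons we are back at the classical problem, so the lower bound above still applies.

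Das and Wiese \cite{DW} gave a PTAS for identical machines, and Grage, Jansen and Klein \cite{GJK} gave an EPTAS. The latter solves a mixed integer program whose number of integral variables is exponential in $\eps^{-k-1}$, where $k$ can be as large as $1/\eps^2$. The resulting bound on $f$ is triply exponential in $1/\eps$, and we know of no faster scheme. For general matroid constraints, B\'erczi, Liu, Reis and Tarnawski \cite{BLRT} recently obtained an additive error below $p_{\max}$.

The fast schemes for the classical problem describe a group of jobs by its rounded total size and merge groups step by step \cite{BDJR,J26}. Their integer programs have only about $1/\eps$ constraints. With bags, two groups can be merged only if they use different bags. We therefore need constraints for pairs of a bag and a size, and there are too many of these for algorithms that are exponential in the number of constraints.

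Our approach has three steps. First, we reduce the number of bags to a polynomial in $1/\eps$ and $\log n$. Second, we use hashing to build a small family of sets of bags, called \emph{territories}. Two partial machines with the same territory can be exchanged without conflicts. Every machine decomposes into such pieces in a way that deep territories, which are numerous, only carry pieces of small size. If sizes are measured coarsely, this leaves $(1/\eps)^{1+o(1)}$ kinds of pieces that have to be counted exactly. The finer counts may be violated by a small factor. Third, we solve the resulting integer program. A dynamic program sweeps over the bags and finds an approximate solution. It also tracks a short summary, which guarantees that the exact constraints can be restored afterwards.

\begin{theo}\label{thm:main}
There is a deterministic $(1+\eps)$-approximation algorithm for machine scheduling with bag-constraints on identical machines whose running time is
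\[
2^{(1/\eps)\cdot 2^{O\left(\sqrt{\log(1/\eps)\log\log(1/\eps)}\right)}}+|I|^{O(1)}
\;=\;2^{(1/\eps)^{1+o(1)}}+|I|^{O(1)}.
\]
\end{theo}

By the lower bound above, the exponent of $1/\eps$ is optimal up to the $o(1)$ term under the Satisfiability Hypothesis.

Several ingredients come from earlier work. Priority bags, filler jobs and the order in which size classes are placed are adapted from \cite{GJK}. Separating the big jobs of a machine by hashing is the idea of color-coding \cite{AYZ}, and we use the hash functions of \cite{FKS}. Our exchange and counting arguments for integer solutions build on \cite{ES,JKV}. The dynamic program uses the trimming technique of Ibarra and Kim \cite{IK}.

Section \ref{S:Prel} contains a rounding lemma, the instance transformation and the territories. In Section \ref{S:ILP} we state and solve the integer program and place the large jobs. Section \ref{S:Small} places the small jobs and proves Theorem \ref{thm:main}. The proofs of the lemmas are in the appendix.

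\section{Preliminaries}\label{S:Prel}

We may assume that $m\le n$ and that no bag has more than $m$ jobs. We add jobs of size $0$ until every bag has exactly $m$ jobs, so a schedule gives every machine exactly one job of each bag. The letter $n$ keeps denoting the original number of jobs. We also assume that $1/\eps$ is an integer that exceeds a suitable absolute constant. Logarithms are binary, and we set
\[
L:=\eps^{-1}\log(2n).
\]
It suffices to design a \emph{test} that returns a schedule of makespan $1+O(\eps)$ whenever $\OPT\le1$. Indeed, $p_{\max}\le\OPT\le np_{\max}$, so we can try $O(L)$ scalings of the instance, keep the best schedule, and divide $\eps$ by a constant. The test gives up if a job is larger than $1$ or the total size exceeds $m$.

We will often round fractional assignments of the following kind. A \emph{block} consists of a set of machines, equally many items with weights, and a doubly stochastic matrix that assigns these items fractionally to these machines. A machine may belong to any number of blocks. Its \emph{fractional load} is the total weight it receives from all of them.

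\begin{lem}\label{lem:round}
Suppose that within each block the weights differ by at most $\rho$. In polynomial time we can assign the items of every block bijectively to its machines, such that the load of each machine exceeds its fractional load by at most $\rho$.
\end{lem}

The error does not depend on the number of blocks. The proof is a forest rounding in the style of Lenstra, Shmoys and Tardos \cite{LST}; related statements appear in \cite{BRVW,MT}. To construct blocks we use that a nonnegative square matrix with row and column sums at most $1$ can be \emph{completed}, that is, greedily increased to a doubly stochastic matrix.

\subsection{Classification of jobs and bags}

Call a job \emph{long} if its size exceeds $\eps$ and \emph{short} otherwise. We round the long jobs up to powers of $1+\eps$. This leaves $K\le\eps^{-2}$ \emph{classes} of long jobs and increases loads by a factor of at most $1+\eps$. Set $q:=2/\eps$ and $Q:=48/\eps^3$. A machine of load at most $2$ holds at most $q$ long jobs.

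\begin{defi}
Initially, the bags of total size more than $m/Q$ are the \emph{priority bags}. Let $n_s$ be the current number of jobs of class $s$ in non-priority bags. As long as some non-priority bag holds more than $n_s/Q$ jobs of some class $s$, we make it a priority bag and update the numbers $n_s$.
\end{defi}

Every step multiplies some $n_s$ by less than $1-1/Q$. Hence there are at most $2Q+K(Q\ln n+1)=L^{O(1)}$ priority bags. At the end each $n_s$ is either $0$ or at least $Q$. The long jobs of non-priority bags are then spread so thinly that their conflicts can be avoided.

\begin{lem}\label{lem:rainbow}
For each class $s$, suppose that we have $n_s$ jobs and $n_s$ positions for them, with at most $q$ positions per machine in total. Let the jobs be colored so that each color has at most $2n_s/Q$ jobs of class $s$. Let $\pi(i,\chi)\ge0$ be a price for placing a job of color $\chi$ on machine $i$. In polynomial time we can fill all positions so that no machine gets a color twice and the total price is at most $(8q/Q)\sum_{i,\chi}\pi(i,\chi)$.
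\end{lem}

\subsection{Instance transformation}

We keep the priority bags and replace all other bags as follows.

Their long jobs are distributed among $Q$ \emph{pool bags}, each class as evenly as possible. A pool bag gets at most $2n_s/Q$ jobs of class $s$, and hence at most $m$ jobs. We pad it with jobs of size $0$.

From each non-priority bag we also form a \emph{short bag}, by replacing every long job with a \emph{filler} of size $2/Q$. Sort each short bag non-increasingly and let $v\in\mathbb R^m$ be the sum of the resulting vectors. Define $v'\in\mathbb R^m$ by
\[
v'_1+\dots+v'_k=\min\{v_1+\dots+v_k,\;2k\}\qquad(1\le k\le m).
\]
The right-hand side is concave and non-decreasing in $k$, so $2\ge v'_1\ge\dots\ge v'_m\ge0$. We create $q$ \emph{fluid bags}, each with jobs of sizes $v'_1/q,\dots,v'_m/q$. The instance $I'$ consists of the priority, pool and fluid bags. It has $L^{O(1)}$ bags.

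\begin{lem}\label{lem:trans}
If $\OPT_I\le1$, then $\OPT_{I'}\le1+3\eps$. A schedule for $I'$ of makespan $C\le2$ can be turned in polynomial time into a schedule for $I$ of makespan at most $C+6\eps$.
\end{lem}

From now on we work with $I'$, scaled down by the factor $1+3\eps$, and assume that its optimum is at most $1$. After adding bags of zeros, the bags are numbered $0,\dots,B-1$, where $B=2^d$ and $L\le B\le L^{O(1)}$.

\subsection{Territories}

Let $g:=2^{\lceil\sqrt{\log L\log\log L}\rceil}$. Let $c$ be the least integer with $g^{-c}\le\eps/g^2$, and put $\delta:=g^{-c}$. Let $\kappa$ be an even integer of order $\log L$, with a sufficiently large constant, and put $R:=d\kappa^2$. Since $c\le\log L/\log g+3$, we have
\begin{equation}\label{eq:par}
\eps/g^3<\delta\le\eps/g^2\qquad\text{and}\qquad R^{c}=g^{O(1)}.
\end{equation}
As $L$ is large, every fixed power of $\log L$ that occurs below is at most $g$.

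Let $V$ be the set of numbers $(\delta/B)(1+\delta)^j\le2$ with integral $j\ge0$. Then $|V|=g^{O(1)}/\eps$. We round every job up to $V$, after which $\OPT\le1+2\delta$. A job is now called \emph{large} if its size exceeds $\delta$ and \emph{small} otherwise. A \emph{job type} is a pair $t=(b,s)$ such that bag $b$ has jobs of size $s$, and $n_t$ is the number of these jobs. The \emph{configuration} of a machine is the vector $(p_b)_b$ of the sizes it receives from the bags.

Let $m_b$ be the number of small jobs in bag $b$. If $m_b\ge m/2$, let $\mu_b$ be their average size, and otherwise let $\mu_b:=\delta$. In both cases $\mu_b\le\delta$, and $\mu_b$ is at most $2/m$ times the total size of the bag. Thus $\sum_b\mu_b\le4$.

\begin{defi}
An \emph{address function} $h$ assigns to each bag $b$ a string $h(b)=h_1(b)\cdots h_c(b)$ over $\{1,\dots,g\}$. It \emph{balances} a nonnegative vector $(p_b)_b$ if for every $0\le\ell\le c$ and every string $u$ of length $\ell$
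\begin{equation}\label{eq:bal}
\sum_{b:\ h(b)\text{ starts with }u}\min\{p_b,g^{-\ell}\}\le\kappa g^{-\ell}.
\end{equation}
We call $h$ \emph{good} if it balances $\mu$ and all configurations of some schedule of makespan at most $1+2\delta$.
\end{defi}

\begin{lem}\label{lem:hash}
We can list $2^{O(\log^2L)}$ address functions, one of which is good.
\end{lem}

The algorithm tries every listed function that balances $\mu$. Fix such a function $h$.

\begin{defi}
The \emph{territory} of level $0$ is the set of all bags. The children of a territory $S$ of level $\ell<c$ are the nonempty sets
\[
S(u,\nu,r):=\{b\in S: h_{\ell+1}(b)=u,\ b\equiv r \pmod\nu\},\qquad 1\le u\le g,\quad 0\le r<\nu\le R .
\]
A \emph{split} of $S$ chooses one modulus $\nu_u$ for each $u$ and consists of the children $S(u,\nu_u,r)$. A territory of level $c+j$ with $0\le j<d$ has only one split. It divides the territory according to the $(j+1)$-st most significant bit of $b$, and its nonempty parts are the children. Children are territories of the next level. Territories of level at most $c$ are \emph{upper}, and the others are \emph{lower}.
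\end{defi}

A split is a partition, and the territories of level $c+d$ are singletons. We identify a territory with the sequence of choices that leads to it, so its parent is unique. There are at most $g^\ell R^{2c}$ territories of level $\ell\le c$.

Order the bags lexicographically by $(h(b),b)$. The \emph{span} of a territory is the set obtained from its definition by dropping all congruences. It is an interval in this order. On each level, a bag lies in the spans of at most $R^{2c}$ territories.

\section{ILP}\label{S:ILP}

A variable of our integer program describes one job together with slots for smaller pieces of the same machine.

\begin{defi}\label{def:pat}
A \emph{pattern} of level $\ell$ consists of
\begin{itemize}
\item a job type $(b,s)$,
\item territories $S_\ell,S_{\ell+1},\dots,S_{c+d}=\{b\}$, where $S_j$ has level $j$, and for each $j<c+d$ a split of $S_j$ that contains $S_{j+1}$,
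\item a value $x'\in V$ for every other member $S'$ of these splits.
\end{itemize}
The pairs $(S',x')$ are the \emph{slots} of the pattern. Its \emph{output} is $(S_\ell,x)$, where $x$ is the least element of $V$ that is at least $s$ plus the sum of the slot values. We require that $x$ exists, and that $s$ is small if $\ell>c$. We also require that an output of level $0$ has value at most $1+\eps$, and that an output or slot of level $j\in\{1,\dots,c\}$ has value at most $2\kappa g^{1-j}$.
\end{defi}

Thus $S_\ell$ is the disjoint union of $\{b\}$ and the territories of the slots. Patterns and slots are called upper or lower according to their level. Each upper pattern exists in two versions, an \emph{exact} one and a \emph{rough} one, while lower patterns are always exact. Rough patterns will be rare, and we will only pay approximate attention to their slot values. Finally there is one \emph{idle} pattern without job, slots or output, which counts as upper and rough.

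A pattern has at most $\Delta:=cgR+d$ slots. The number $G$ of patterns therefore satisfies $\log G=O(\Delta\log L)=g^{O(1)}$. The \emph{window} of an upper output or slot $(S,x)$ is $(S,\lfloor x/\delta\rfloor)$. By the bounds in Definition \ref{def:pat} and by \eqref{eq:par}, the number of windows is
\[
N\le\sum_{\ell=0}^c g^\ell R^{2c}\bigl(2\kappa g^{1-\ell}/\delta+1\bigr)=g^{O(1)}/\eps .
\]

We divide the upper patterns into \emph{groups}. For each large job type $t$, the patterns with this job type form group $t$. The remaining upper patterns, including the idle one, form group $0$, and we set $n_0:=mB$. If some group is empty, we discard $h$.

The variable $X_P\in\mathbb Z_{\ge0}$ is the number of \emph{copies} of pattern $P$. For a window $w$, let $\out(w)$ and $\inn(w)$ be the numbers of outputs and of slots in $w$, summed over all copies. Define $\out(S,x)$ and $\inn(S,x)$ in the same way for a single pair $(S,x)$. Let $\use(t)$ be the number of copies with job type $t$. A superscript $\ex$ or $\ro$ restricts a count to exact or rough copies. The ILP with \emph{tolerance} $\tau\ge0$ is
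\begin{align}
\textstyle\sum_{P\text{ in group }t}X_P&=n_t &&\text{for every group }t,\label{c1}\\
\textstyle\sum_{w\text{ of level }0}\out(w)=m,\qquad \inn(w)&=\out(w) &&\text{for every window $w$ of level at least }1,\label{c2}\\
\inn^\ex(S,x)&\le(1+\tau)\,\out^\ex(S,x) &&\text{for every $(S,x)$ of level at least }1,\label{c3}\\
\use^\ex(t)&\le(1+\tau)\,n_t &&\text{for every small job type }t,\label{c4}\\
\out^\ro(w)&\le\tau\,\out^\ex(w) &&\text{for every window }w.\label{c5}
\end{align}
Constraint \eqref{c1} accounts for all large jobs. By \eqref{c2} the upper copies can be plugged together to form $m$ machines. The remaining constraints control the loads, and only they involve the tolerance.

\begin{lem}\label{lem:feas}
If $h$ is good, then the ILP with tolerance $0$ has a solution in which every variable is at most $mB$.
\end{lem}

\subsection{Solving the ILP}

Fix $\tau:=B^{-3}$ and $\gamma:=\tau/6$. For an upper pattern $P$, let $a_P\in\{0,1\}^{2N}$ record the window of its output in the first $N$ coordinates and the windows of its upper slots in the last $N$. The two versions of a pattern have the same vector. Whether \eqref{c2} holds depends only on $\sum_PX_Pa_P$.

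There are too many groups to guess even one bit for each of them. Still, we need to know one frequently used pattern in every big group, because this pattern will absorb rounding errors. We obtain these patterns from a single vector.

\begin{defi}
Group $t$ is \emph{heavy} if $n_t\ge2G/\gamma$, and \emph{light} otherwise. A \emph{base} $f$ selects a rough pattern $f(t)$ in every group, where the selection in the light groups is fixed arbitrarily once and for all. Its \emph{signature} is $\sum_{t\text{ heavy}}a_{f(t)}$. Identify the patterns with the numbers $1,\dots,G$. A base is \emph{canonical} if it minimizes $\sum_{t\text{ heavy}}2^{f(t)}$ among all bases with the same signature.
\end{defi}

There are at most $(G+1)^{2N}$ signatures, and each has only one canonical base. A dynamic program over the groups, with partial signatures as states, lists all canonical bases in time $G^{O(N)}$.

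\begin{lem}\label{lem:base}
If $h$ is good, then there are a canonical base $f$ and a solution $X$ with tolerance $2\gamma$ such that all variables are at most $mB$ and $X_{f(t)}\ge\gamma n_t/(2G)$ for every heavy group $t$.
\end{lem}

Given $f$, we guess $O(N\log N)$ further patterns. Their vectors express the vector of every pattern used by $X$, relative to the base, with coefficients in $\{-1,0,1\}$. The dynamic program finds an approximate solution that nearly agrees with $X$ in the sums of these coefficients. Changing only the base and the guessed patterns then makes \eqref{c1} and \eqref{c2} exact.

\begin{lem}\label{lem:solve}
There is an algorithm with running time $2^{g^{O(1)}/\eps}\cdot m^{O(1)}$ that finds a solution with tolerance $\tau$ whenever $h$ is good.
\end{lem}

\subsection{Large jobs}

Fix a solution with tolerance $\tau$ and discard the idle copies. The \emph{cell} of an upper pattern is its territory $S_c$. The \emph{cost} of the pattern is the load we reserve for the bags in its cell. For an exact pattern, this is the size of its job plus the values of its lower slots. For a rough pattern, it is $\kappa\delta$ plus the size of its job if that job is large, and just $\kappa\delta$ otherwise.

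\begin{lem}\label{lem:large}
In time polynomial in $G$ and $m$ we can distribute all upper copies among the machines, such that on each machine their cells partition the set of bags and their costs sum to at most $1+2\eps$.
\end{lem}

By \eqref{c1}, the copies with a large job type $t$ can be matched with the $n_t$ jobs of this type. This places all large jobs. There are no conflicts, because the cells on a machine are disjoint.

\section{Small jobs}\label{S:Small}

Exactly $m_b$ machines have no large job of bag $b$, and each of them must receive one of the $m_b$ small jobs of $b$. The lower copies need not fit together exactly, so we only use them as templates. They define a fractional assignment that is nearly doubly stochastic for every bag. We correct this assignment and apply Lemma \ref{lem:round}.

\begin{lem}\label{lem:small}
In time polynomial in $G$ and $m$ the placement of the large jobs can be extended to a feasible schedule of makespan at most $1+3\eps$.
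\end{lem}

We can now prove Theorem \ref{thm:main}. The test builds $I'$ and runs the algorithm of Lemma \ref{lem:solve} for each address function that we try. If $\OPT_I\le1$, then by Lemmas \ref{lem:trans} and \ref{lem:hash} one of these functions is good, so a solution with tolerance $\tau$ is found. Lemmas \ref{lem:large} and \ref{lem:small} turn any such solution into a schedule. Undoing the scaling and the transformation gives makespan at most $(1+3\eps)^2+6\eps=1+O(\eps)$.

The total running time is $2^{g^{O(1)}/\eps}\cdot|I|^{O(1)}$. If $\log(2n)\le\eps^{-2}$, then $L\le\eps^{-3}$, and so $g^{O(1)}=2^{O(\sqrt{\log(1/\eps)\log\log(1/\eps)})}$. Otherwise $1/\eps<\sqrt{\log(2n)}$, and so $g^{O(1)}/\eps\le(\log(2n))^{1/2+o(1)}=O(\log(2n))$. In this case the running time is polynomial. The additive form of the bound follows from $xy\le x^2+y^2$. \qed

\section{Conclusion}

We have reduced the dependence on $1/\eps$ for machine scheduling with bag-constraints from triply exponential to $2^{(1/\eps)^{1+o(1)}}$. Under the Satisfiability Hypothesis, bags therefore do not change the optimal exponent of $1/\eps$.

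We do not reach the bound $2^{O((1/\eps)\log(1/\eps))}$ that is known without bags, and we do not know whether $2^{(1/\eps)\log^{O(1)}(1/\eps)}$ is possible. The loss comes from the territories: each of the $c$ levels needs its own modulus, and using fewer levels forces a larger branching factor $g$. Our proof also does not cover uniformly related machines or general matroid constraints.

\appendix

\section{Proofs of section \ref{S:Prel}}

\begin{proof}[Proof of lemma \ref{lem:round}]
For a block $\beta$ with machine set $M_\beta$, let $z_\beta(i)$ be the weight that machine $i$ receives from it. Let $\sigma_\beta(k)$ be the total weight of its $k$ lightest items. Then
\[
\sum_{i\in U}z_\beta(i)\ge\sigma_\beta(|U|)\quad\text{for all }U\subseteq M_\beta,\qquad\text{with equality for }U=M_\beta.
\]
We apply two operations. Both preserve these conditions and the fractional load of each machine.

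First, suppose that the inequality is tight for a nonempty proper subset $U$. Then we divide the block in two. One part consists of $U$ and the $|U|$ lightest items, and the other of the remaining machines and items. The condition for a subset $U'$ of the second part follows from the old condition for $U\cup U'$.

Second, suppose that no block can be divided and that the incidence graph of machines and blocks has a cycle. We alternately increase and decrease the values $z_\beta(i)$ along the cycle by a common amount, until some nonempty proper subset becomes tight. This must happen, because the conditions for singletons bound the values from below.

Every operation of the second kind is followed by a division, so the number of operations is polynomial. Tight sets and step lengths can be found by sorting. The step lengths are integer combinations of current values and weights, so denominators do not grow.

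At the end the incidence graph is a forest. Root each tree at a machine. In each block give the lightest item to the parent machine, and give the other items arbitrarily to the child machines. Every $z_\beta(i)$ is at least the smallest weight in $\beta$. Hence the parent receives at most $z_\beta(i)$, and a child receives at most $z_\beta(i)+\rho$. Each machine is a child of at most one block.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:rainbow}]
We treat the nonempty classes in non-decreasing order of $n_s$. Call a job and a position of the current class $s$ \emph{compatible} if the machine of the position does not yet hold the color of the job. A position is incompatible with at most $q\cdot2n_s/Q$ jobs. By the order of the classes, at most $K\cdot2n_s/Q$ jobs of any color have been placed so far. So a job is incompatible with at most $qK\cdot2n_s/Q$ positions. Both numbers are at most $n_s/4$, since $Q\ge8qK$.

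By Hall's theorem, a bipartite graph with $n_s$ vertices on each side and minimum degree at least $n_s/2$ has a perfect matching. The compatibility graph therefore contains $\lceil n_s/4\rceil$ disjoint perfect matchings. Their average is a fractional perfect matching with entries at most $4/n_s$. In it each position receives at most $8/Q$ of each color, and each machine receives at most $8q/Q\le1$ of each color.

This is a feasible flow from colors to machines, where each compatible pair has an arc of capacity $1$. An integral minimum-cost flow thus places class $s$ without conflicts. Its price is at most $(8/Q)\sum_\chi\pi(i,\chi)$ summed over the positions of class $s$, where $i$ is the machine of the position. Summing over all classes gives the claim.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:trans}]
Recall that $z$ is \emph{majorized} by $v$ if both vectors have the same sum and, for every $k$, the $k$ largest entries of $z$ sum to at most the $k$ largest entries of $v$. This holds if and only if $z=\Pi v$ for a doubly stochastic matrix $\Pi$ \cite{HLP}, which can be found by linear programming. The short jobs have total size at most $m$, and so do the fillers. Hence $v$ and $v'$ have the same sum, and $v'$ is majorized by $v$. All jobs in short bags and fluid bags have size at most $\eps$.

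Suppose that $\OPT_I\le1$. After rounding the long jobs we have a schedule of makespan at most $1+\eps$. Put a filler next to each long job of a non-priority bag. This adds at most $q\cdot2/Q\le\eps$ to each load. Let $z$ be the vector of loads caused by the short bags. It is majorized by $v$ and has entries at most $2$, so it is majorized by $v'$. Write $z=\Pi v'$. Using $\Pi$ for each fluid bag gives the fractional loads $z$. By Lemma \ref{lem:round}, the fluid bags can replace the short bags at an extra load of at most $\eps$. Finally we rearrange the long jobs of non-priority bags by Lemma \ref{lem:rainbow}, with the pool bags as colors. This changes no load, so $\OPT_{I'}\le1+3\eps$.

Conversely, take a schedule for $I'$ of makespan $C\le2$. The vector of loads caused by the fluid bags is majorized by $v'$, so it equals $\Pi v$ for a doubly stochastic $\Pi$. We use $\Pi$ for each sorted short bag. By Lemma \ref{lem:round}, the short bags can replace the fluid bags, and the makespan becomes at most $C+\eps\le3$.

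Let $\pi(i,b)$ be the size of the job that machine $i$ receives from short bag $b$. We rearrange the long jobs of the pool bags by Lemma \ref{lem:rainbow}, now with the original bags as colors. Afterwards there are no conflicts between long jobs, and the total price is at most $(8q/Q)\cdot3m\le\eps m$.

It remains to remove the fillers. For a non-priority bag $b$, let $\Lambda_b$ be the set of machines holding its long jobs. Then $|\Lambda_b|\le m/(Q\eps)\le m/4$, and $b$ has exactly $|\Lambda_b|$ fillers. Delete those that lie on $\Lambda_b$. Suppose that a machine of $\Lambda_b$ still holds a short job $j$ of $b$. Then some machine $i'\notin\Lambda_b$ holds a filler of $b$. Since $b$ has total size at most $m/Q$, at least $m/2$ of its jobs have size at most $2/Q$. At least $m/4$ machines outside $\Lambda_b$ hold such a job. Among them choose the machine $i''$ that has been charged least so far. Replace the filler on $i'$ by the job of $b$ on $i''$, move $j$ to $i''$, and charge $p_j$ to $i''$.

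Only the load of $i''$ can increase, and by at most $p_j$. The charges over all bags sum to at most the total price, hence to at most $\eps m$. So a machine has charge at most $4\eps$ when it is chosen, and at most $5\eps$ afterwards. At the end no fillers or conflicts remain, and the makespan is at most $C+6\eps$.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:hash}]
Encode a configuration as a $0/1$ vector indexed by job types. Eisenbrand and Shmonin \cite{ES} show that a nonnegative integer combination of $0/1$ vectors in dimension $e$ can be rewritten using at most $2e\log(4e)$ of these vectors. Here $e\le B|V|=L^{O(1)}$. The number of machines is preserved, since every configuration contains exactly one job of bag $0$. So there is a schedule of makespan at most $1+2\delta$ with $L^{O(1)}$ distinct configurations. These configurations and $\mu$ all have entries summing to at most $4$.

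Let $k:=\kappa/2$. Take the smallest field of characteristic $2$ with at least $\max\{B,g^c\}$ elements. For each polynomial of degree less than $k$ over this field, let $h(b)$ consist of the first $c\log g$ bits of its value at $b$. This gives $2^{O(\log^2L)}$ functions. For a random one, the addresses are uniform and $k$-wise independent.

We use the moment argument of \cite{SSS}. Fix one of the vectors $(p_b)_b$ and a string $u$ of length $\ell$. Let $Z_b:=\min\{g^\ell p_b,1\}$ if $h(b)$ starts with $u$, and $Z_b:=0$ otherwise. Then $\sum_b\mathbb E Z_b\le4$. Let $Z$ be the sum of the products $Z_{b_1}\cdots Z_{b_k}$ over all ordered tuples of distinct bags. We have $\mathbb EZ\le4^k$. If \eqref{eq:bal} fails, then $\sum_bZ_b>2k$, and $Z_b\le1$ gives $Z\ge2k(2k-1)\cdots(k+1)\ge k^k$. So \eqref{eq:bal} fails with probability at most $(4/k)^k\le2^{-k}$. There are $L^{O(1)}$ pairs of a vector and a string. A union bound finishes the proof if $\kappa/\log L$ is large enough.
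\end{proof}

\section{Proofs of section \ref{S:ILP}}

\begin{proof}[Proof of lemma \ref{lem:feas}]
Take a schedule that witnesses that $h$ is good, and consider one machine with configuration $(p_b)_b$. We split the set of bags recursively down to level $c+d$ and maintain the following property.
\begin{itemize}
\item[$(*)$] Each chosen territory of level $\ell\le c$ contains at most one bag with $p_b>g^{-\ell}$.
\end{itemize}
This holds on level $0$, because the load is less than $2$. Let $S$ be a chosen territory of level $\ell<c$, and let $u$ be a digit. By \eqref{eq:bal}, at most $\kappa$ bags $b\in S$ satisfy $h_{\ell+1}(b)=u$ and $p_b>g^{-\ell-1}$. The product of their pairwise differences is less than $2^{d\kappa^2/2}\le2^{R-1}$, and $\mathrm{lcm}(1,\dots,R)\ge2^{R-1}$ \cite{Nair}. Hence some $\nu_u\le R$ does not divide this product, and these bags have distinct residues modulo $\nu_u$. The split given by the moduli $\nu_u$ preserves $(*)$.

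The \emph{leader} of a chosen territory is its bag with the largest $p_b$, where ties are broken by index. For each bag $b$, the chosen territories with leader $b$ form a chain $S_\ell\supseteq\dots\supseteq S_{c+d}=\{b\}$. Every other member of a split along this chain is the first territory of another chain. Working from the deepest level upwards, we turn each chain into an exact pattern with job type $(b,p_b)$. Its slots are the outputs of these other chains.

Each output is rounded up by a factor of at most $1+\delta$, and at most $c+d+1$ roundings are nested. So the value of an output $(S,x)$ is at most $(1+\delta)^{c+d+1}\sum_{b\in S}p_b$. By \eqref{eq:par} it is at most $1+\eps$ and at most twice this sum.

We check the remaining requirements of Definition \ref{def:pat}. Suppose that a chain starts on level $\ell$ with $1\le\ell\le c$. Then $S_\ell$ does not contain the leader of its parent. By $(*)$, all its jobs have size at most $g^{1-\ell}$. By \eqref{eq:bal} for level $\ell-1$, their total size is at most $\kappa g^{1-\ell}$, as required. If the chain starts on a level $\ell>c$, then $b$ is not the leader of its territory of level $c$. By $(*)$ its job is small.

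Let $X$ count these patterns over all machines, and fill up group $0$ with idle copies. Every job belongs to exactly one copy. Every output of positive level corresponds to exactly one slot with the same territory and value. Hence \eqref{c1}--\eqref{c5} hold with tolerance $0$, and no variable exceeds $mB$.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:base}]
Let $X^0$ be the solution of Lemma \ref{lem:feas}. Put $U_P:=\lfloor\gamma X^0_P\rfloor$ for upper patterns and $U_P:=0$ for lower ones. Consider the nonnegative integer vectors $W$ that are supported on rough patterns, have the same sum as $U$ in every group, and satisfy $\sum_PW_Pa_P=\sum_PU_Pa_P$. One such vector arises from $U$ by passing to the rough versions. Choose $W$ among them to minimize $\sum_P2^PW_P$, and set $X:=X^0-U+W$.

Constraints \eqref{c1} and \eqref{c2} still hold, and so all variables remain at most $mB$. The number of copies of an exact pattern has not increased, and it is at least $1-\gamma$ times its old value. In each window, the number of rough outputs is at most $\gamma$ times the old number of outputs. Thus $X$ has tolerance $\gamma/(1-\gamma)\le2\gamma$.

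In a heavy group $t$ the entries of $W$ sum to at least $\gamma n_t-G\ge\gamma n_t/2$. Let $f(t)$ be a pattern of this group with the largest entry, so that $X_{f(t)}\ge W_{f(t)}\ge\gamma n_t/(2G)$. Suppose that another base $f'$ had the same signature and a smaller value of $\sum_{t\text{ heavy}}2^{f'(t)}$. In every heavy group we could then move one unit of $W$ from $f(t)$ to $f'(t)$. This contradicts the choice of $W$, so $f$ is canonical.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:solve}]
Let $X$ and $f$ be as in Lemma \ref{lem:base}. The algorithm tries all canonical bases, so we may assume that it knows $f$. For an upper pattern $P$, let $t(P)$ be its group and put $\bar a_P:=a_P-a_{f(t(P))}\in\{-1,0,1\}^{2N}$. Every vector $X'$ that satisfies \eqref{c1} has
\begin{equation}\label{eq:id}
\sum_PX'_Pa_P=\sum_tn_ta_{f(t)}+\sum_PX'_P\bar a_P .
\end{equation}

\emph{Step 1: the summary.} Scan the upper patterns with $X_P>0$ in non-increasing order of $X_P$. Append $P$ to a list $D_1,D_2,\dots$ if $\bar a_P$ is not a $\{-1,0,1\}$-combination of the vectors of the patterns already in the list. Let $k$ be the final length. The $2^k$ subset sums of $\bar a_{D_1},\dots,\bar a_{D_k}$ are distinct, since otherwise some vector would be such a combination of earlier ones. Hence $2^k\le(2k+1)^{2N}$ and $k=O(N\log N)$. The algorithm tries all $G^{O(N\log N)}$ lists of at most this length, so we may assume that it knows $D_1,\dots,D_k$.

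For each upper pattern $P$ the algorithm searches exhaustively for a representation
\[
\bar a_P=\sum_j\lambda_{P,j}\,\bar a_{D_j},\qquad\lambda_{P,j}\in\{-1,0,1\},
\]
that uses as short a prefix of the list as possible. If there is none, $P$ is \emph{forbidden}. No pattern used by $X$ is forbidden. Moreover, if $X_P>0$ and $\lambda_{P,j}\ne0$, then $D_j$ was scanned no later than $P$, and so $X_P\le X_{D_j}$.

For a vector $X'$, let $Y_j^+(X')$ and $Y_j^-(X')$ be the sums of $X'_P$ over the patterns with $\lambda_{P,j}=1$ and $\lambda_{P,j}=-1$, respectively. Put $Y_j:=Y_j^+-Y_j^-$. If $X'$ uses no forbidden pattern, then $\sum_PX'_P\bar a_P=\sum_jY_j(X')\bar a_{D_j}$. For $X$ itself we have
\begin{equation}\label{eq:Y}
Y_j^+(X)+Y_j^-(X)\le G\,X_{D_j}.
\end{equation}

\emph{Step 2: the dynamic program.} Let $\eta:=\gamma^2/(8G^2)$. We construct vectors $\tilde X$ with entries in $\{0,\dots,mB\}$ that avoid the forbidden patterns and satisfy $\tilde X_{f(t)}\ge\gamma n_t/(2G)$ for heavy $t$. Call a value for a single entry \emph{admissible} if it obeys these rules. The vectors have to pass the following \emph{checks}:
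\begin{itemize}
\item each inequality in \eqref{c3}--\eqref{c5}, with tolerance $3\gamma$;
\item for each group $t$, its sum differs from $n_t$ by at most $\eta n_t$.
\end{itemize}
A \emph{counter} is a sum of the variables of some set of patterns. Each check depends on at most two counters. It is passed whenever these counters are within a factor $1+\eta$ of their values for $X$.

Sort the patterns by the position of the bag of their job in the order $(h(b),b)$, with the idle pattern first. A check is \emph{open} from the first to the last pattern that occurs in it. Checks without any pattern hold trivially.

We bound the number of open checks. A check of type \eqref{c3} or \eqref{c5} for a territory $S$ of positive level only involves patterns whose bag lies in the parent of $S$. So it can only be open while the current bag is in the span of that parent. At any time this holds for at most $(c+d)R^{2c}\cdot gR^2$ territories, and each territory has $O(|V|)$ checks. A check for a job type can only be open while we are at its bag. Together with the checks for level $0$ and for group $0$, at most $g^{O(1)}/\eps$ checks are open at any time. The \emph{active} counters are those of the open checks and the $3k$ counters $Y_j^+$, $Y_j^-$ and $\tilde X_{D_j}$.

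We process the patterns in order and keep a set of partial vectors. In each step we extend every kept vector by every admissible value for the next entry. We discard the extensions that fail a check ending at this pattern. Put $\zeta:=\eta/(2G)$. Two remaining vectors are \emph{similar} if each active counter is either zero in both, or lies in the same interval $[(1+\zeta)^i,(1+\zeta)^{i+1})$ in both. We keep one vector of each similarity class. The number of classes is at most
\[
\bigl(O(\zeta^{-1}\log(GmB))\bigr)^{g^{O(1)}/\eps}=2^{g^{O(1)}/\eps},
\]
because $\log m\le L$ and $\log(1/\zeta)=g^{O(1)}$.

We claim that after $i$ steps some kept vector has all active counters within a factor $(1+\zeta)^i$ of those of the first $i$ entries of $X$. For the induction step, extend such a vector by the next entry of $X$. This does not increase any of the ratios, and the counters of newly opened checks were zero before. Since $(1+\zeta)^G\le1+\eta$, the extension passes all checks that end here. Replacing it by the kept vector of its class loses a factor of at most $1+\zeta$. This proves the claim. So one final vector $\tilde X$ passes all checks, and its counters $Y_j^\pm$ and $\tilde X_{D_j}$ are within a factor $1+\eta$ of their values for $X$.

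\emph{Step 3: the correction.} For each final vector $\tilde X$, let $r_t$ be $n_t$ minus the sum of $\tilde X$ over group $t$. With unit vectors $e_P$, consider
\[
X':=\tilde X+\sum_tr_t\,e_{f(t)}+\sum_{j=1}^ky_j\bigl(e_{D_j}-e_{f(t(D_j))}\bigr),\qquad y\in\mathbb Z^k .
\]
We search for $y$ such that $X'$ is a nonnegative solution with tolerance $\tau$. This is an integer program with $k$ variables. Kannan's algorithm \cite{Kannan} solves it in time $k^{O(k)}$ times a polynomial in its encoding length. If we find such a $y$, we return $X'$. All steps together stay within the claimed running time.

It remains to show that $y$ exists for the vector $\tilde X$ from Step 2. Take $y_j:=Y_j(X)-Y_j(\tilde X)$. By construction $X'$ satisfies \eqref{c1}. Since $\bar a_{f(t)}=0$, we have
\[
\sum_PX'_P\bar a_P=\sum_j\bigl(Y_j(\tilde X)+y_j\bigr)\bar a_{D_j}=\sum_PX_P\bar a_P .
\]
By \eqref{eq:id}, $X'$ therefore satisfies \eqref{c2}.

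Next we bound the changes. We have $|r_t|\le\eta n_t$, and \eqref{eq:Y} gives $|y_j|\le\eta GX_{D_j}$. No $D_j$ is a base pattern, because $\bar a_{D_j}\ne0$. In a light group both bounds are less than $1$, so nothing changes there. In a heavy group $t$, the entry of $D_j$ changes by at most $2\eta G\tilde X_{D_j}\le\gamma\tilde X_{D_j}$. The entry of $f(t)$ changes by at most
\[
\eta n_t+\eta Gn_t\le2\eta G\cdot\frac{2G}{\gamma}\,\tilde X_{f(t)}\le\gamma\tilde X_{f(t)} .
\]
Hence $(1-\gamma)\tilde X\le X'\le(1+\gamma)\tilde X$ in every coordinate. In particular $X'\ge0$. As $\tilde X$ satisfies \eqref{c3}--\eqref{c5} with tolerance $3\gamma$, the vector $X'$ satisfies them with tolerance $6\gamma=\tau$.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:large}]
Let $\rho:=(\Delta+\kappa)\delta$. An upper copy with output value $x$ gets the \emph{weight} $x$ if it is exact, and $x+\rho$ if it is rough. An upper slot with value $x'$ gets the \emph{budget} $x'$ if it belongs to an exact copy, and $x'+\delta$ if it belongs to a rough copy. The cost of a copy plus the budgets of its upper slots is then at most its weight.

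We place the copies level by level, each copy of positive level into a slot in the window of its output. At all times, the cells of the copies on a machine and the territories of its unfilled upper slots partition the set of bags. The \emph{estimate} of a machine is the sum of the costs of its copies and the budgets of its unfilled upper slots. Filling a slot increases the estimate by at most the weight of the new copy minus the budget of the slot.

By \eqref{c2} there are $m$ copies of level $0$, and we put one on each machine. Every estimate is now at most $1+\eps+\rho$.

Consider a level $\ell\in\{1,\dots,c\}$. All slots of level $\ell$ belong to copies that have already been placed. For each window $w$ of level $\ell$, we form a block from the copies with output in $w$ and the machines with a slot in $w$. A machine has at most one such slot, so by \eqref{c2} both sides have the same size. The weights in a block differ by at most $\rho+\delta$.

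We define the fractional assignment of the block as follows. Each rough copy is spread evenly over all slots. By \eqref{c5}, this gives each slot a total amount of at most $\tau$. In addition, each slot $(S,x)$ of an exact copy takes the amount $1-\tau$, evenly from the exact copies with output $(S,x)$. By \eqref{c3} such copies exist, and each is used to an extent of at most $(1-\tau)(1+\tau)\le1$. We complete the matrix. The completion only uses exact copies, since the rough ones are exhausted.

A slot of an exact copy now receives at least the amount $1-\tau$ from copies whose weight equals its budget. A slot of a rough copy receives at least $1-\tau$ from exact copies of its window, whose weights are below its budget. On the remaining amount the budget is exceeded by at most $\rho+\delta$. A machine has at most $B$ slots of level $\ell$. So its fractional load exceeds their budgets by at most $B\tau(\rho+\delta)\le\rho+\delta$. We apply Lemma \ref{lem:round} to all blocks of this level at once. Every estimate grows by at most $2(\rho+\delta)$.

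After level $c$, all upper copies are placed and all upper slots are filled. The costs on a machine sum to at most
\[
1+\eps+(2c+1)(\Delta+\kappa+1)\delta\le1+\eps+g^2\delta\le1+2\eps. \qedhere
\]
\end{proof}

\section{Proofs of section \ref{S:Small}}

\begin{proof}[Proof of lemma \ref{lem:small}]
For each bag $b$ we build a block. Its items are the $m_b$ small jobs of $b$, and its machines are the $m_b$ machines without a large job of $b$. The rows of its matrix correspond to the machines. A row is called exact or rough according to the copy on that machine whose cell contains $b$.

\emph{Exact rows.} Expand each exact upper copy by the following random process. Fill each lower slot $(S,x)$ with a uniformly random copy with output $(S,x)$, which exists by \eqref{c3}. Continue recursively with the slots of that copy. A copy may be drawn several times. The process selects one job type for every bag in the cell. All of them are small, except possibly the job of the upper copy itself. Outputs were rounded up, so the selected sizes sum to at most the cost of the upper copy.

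Over all machines, a given copy of level $c+j$ with $j\ge1$ is drawn at most $(1+\tau)^j$ times in expectation. This follows by induction on $j$. The slots that can draw it belong to exact copies of level less than $c+j$. Each of these copies is expanded at most $(1+\tau)^{j-1}$ times in expectation, and \eqref{c3} contributes one more factor $1+\tau$. By \eqref{c4}, a small job type $t$ is therefore selected at most $(1+\tau)^{d+1}n_t$ times in expectation.

In an exact row, we divide the probability that type $t$ is selected evenly among the $n_t$ jobs of this type. These probabilities can be computed level by level, so the algorithm is deterministic. Each exact row sums to $1$, and the exact rows contribute at most $(1+\tau)^{d+1}$ to each column.

\emph{Rough rows.} There are at most $mB$ upper copies, so by \eqref{c5} at most $\tau mB$ of them are rough. If $m_b\ge m/2$, we fill each rough row with the entries $1/m_b$. Such a row has load $\mu_b$, and together these rows add at most $2\tau B$ to each column. If $m_b<m/2$, we leave the rough rows empty. However they are completed, their load will be at most $\delta=\mu_b$. Since $h$ balances $\mu$, inequality \eqref{eq:bal} for level $c$ shows that the numbers $\mu_b$ sum to at most $\kappa\delta$ over any cell. This is the amount reserved in the cost of a rough copy.

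\emph{Rounding.} All column sums are at most $(1+\tau)^{d+1}+2\tau B\le1+1/B$. Divide the matrix by $1+1/B$ and complete it. A nonempty row receives an additional amount of at most $1/B$, and hence an additional load of at most $\delta/B$. Summing over the bags, the large jobs and the fractional small jobs of a machine have total size at most the sum of its costs plus $\delta$. Small jobs differ in size by at most $\delta$. So Lemma \ref{lem:round} yields an integral assignment with loads at most $1+2\eps+2\delta\le1+3\eps$. Every machine receives exactly one job of each bag, so the schedule is feasible.
\end{proof}

\end{document}
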